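\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{MT}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\out}{\mathrm{Out}(F_n)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Asymmetry of Outer Space via Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Algom-Kfir and Bestvina that the
Lipschitz metric on Outer space is quasi-symmetric up to an
$\out$-invariant potential. Our potential is the logarithm of the volume of a
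polytope, and the inequality comes from comparing two pyramids with a common
base. The proof gives the multiplicative constant $3n-4$, which is optimal.
As an application, the exponent in the Handel--Mosher bound for the expansion
factor of an inverse automorphism can be taken to be $3n-4$.
\end{abstract}

\section{Introduction}

The Lipschitz metric $d$ on Outer space $\X_n$, $n\geq 2$, is modeled on
Thurston's metric on Teichm\"uller space. Its foundations are due to White and
to Francaviglia--Martino \cite{FM}. The ratio $d(y,x)/d(x,y)$ is unbounded, but
Algom-Kfir and Bestvina \cite{AB} showed that a single invariant function on
$\X_n$ accounts for this. They pass to a Finsler norm and correct it by the
derivative of a sum of log-lengths of shortest loops, one for each nonzero
mod~$2$ homology class in each double cover of the graph. Syrigos \cite{Sy}
extended their method to free products. We know of no other proof.

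In this paper we prove their theorem by an elementary volume comparison, in the
following sharper form.

\begin{MT}
There is a continuous $\out$-invariant function $\Psi:\X_n\to\R$, analytic on
each simplex, such that all $x,y\in\X_n$ satisfy
\[ d(y,x)\leq (3n-4)\,d(x,y)+\Psi(y)-\Psi(x). \]
\end{MT}

In \cite{AB} the right hand side is $A\,d(x,y)+B[\Psi(y)-\Psi(x)]$, with a
different $\Psi$ and with $A,B$ of order $8^n$. We keep from that paper the idea
of adding up a local estimate along a geodesic. Our local estimate holds on a
whole simplex at once, and it needs no Finsler norms, derivatives, candidate
loops, covers or homology. The proof occupies Sections
\ref{s:cone}--\ref{s:geod}. In Section \ref{s:app} we deduce the theorem of
Handel and Mosher \cite{HM} with exponent $3n-4$ (Theorem \ref{t:HM}), and we
show that no potential allows a smaller constant in the Main Theorem
(Theorem \ref{t:sharp}).

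The volume we use is known in other settings. When a graph is thickened to a
surface, the cone of Section \ref{s:cone} becomes the classical cone of normal
coordinates for multicurves. Up to normalization, our volume is then the
combinatorial version of Mirzakhani's function \cite{Mi} studied in
\cite{ABC,BCD}, and its rationality is in \cite{BCD}. Manon \cite{Ma} relates
these cones to Outer space through character varieties. For the invariance of
such volumes under Whitehead moves see \cite{NU,FPRR}. In convex geometry the
volume is a multiple of the Koszul--Vinberg characteristic function \cite{Vi},
and Lemma \ref{l:pyramid} is an integrated form of the Minkowski--Radon bound on
the asymmetry of a convex body about its centroid (see \cite{Gr}). Our
contribution is to show that this volume controls the asymmetry of $d$. Every
property of it that we need is proved below.

\subsection{Outer space}

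We use the notation of \cite{AB}. Graphs are finite and connected, have rank
$n$, and have all valences at least $3$. A \emph{metric} $\ell$ on a graph
$\Gamma$ gives the edges nonnegative lengths with sum $1$, so that the edges of
length $0$ form a forest. The metrics form a simplex $\Sigma_\Gamma$ with some
faces missing. A \emph{marking} identifies $\pi_1(\Gamma)$ with $F_n$ up to
conjugation. \emph{Outer space} \cite{CV} has one such simplex for each marked
graph, and two points are identified if they agree after the edges of length $0$
are collapsed. The group $\out$ acts on the right by changing markings.

The simplices of trivalent graphs form a locally finite closed cover of $\X_n$.
A trivalent graph has
\[ m=3n-3 \]
edges, and we identify the space of real functions on its edges with $\R^m$. An
immersed loop $\alpha$ determines a vector in $\R^m$, also written $\alpha$,
which counts how often the loop crosses each edge in either direction. A metric
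determines the linear function $\ell(w)=\sum_e\ell(e)w(e)$ on $\R^m$. Thus
$\ell(\alpha)$ is the length of $\alpha$.

\subsection{The Lipschitz metric}

The distance $d(x,y)$ is the logarithm of the least Lipschitz constant of a map
$x\to y$ that respects the markings. For a nontrivial conjugacy class $\alpha$
in $F_n$, let $\ell_x(\alpha)$ be the length of the immersed loop representing
it in $x$. We use two standard facts, which are also the starting point of
\cite{AB}.

\begin{prop}[{\cite[Proposition 3.11 and Section 5]{FM}}]\label{p:FM}
Let $x,y\in\X_n$.
\begin{enumerate}[(i)]
\item $d(x,y)=\max_\alpha\log\bigl(\ell_y(\alpha)/\ell_x(\alpha)\bigr)$.
\item There is a continuous path $p:[0,1]\to\X_n$ from $x$ to $y$ with
$d(p(r),p(t))=d(p(r),p(s))+d(p(s),p(t))$ whenever $r\leq s\leq t$.
\end{enumerate}
\end{prop}

The triangle inequality and the $\out$-invariance of $d$ follow from (i).

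\subsection{Asymmetry in rank two}

The following example motivates the choice of $\Psi$.

\begin{example}
Let $x,y$ be metrics on the theta graph, and let $\gamma_1,\gamma_2,\gamma_3$ be
its embedded circles. Put $r_i=\log(\ell_y(\gamma_i)/\ell_x(\gamma_i))$. As a
vector, every immersed loop is a nonnegative combination of the $\gamma_i$.
Hence $d(x,y)=\max r_i$ and
\[ d(y,x)=-\min r_i\leq 2\,d(x,y)-(r_1+r_2+r_3). \]
So $-\sum\log\ell(\gamma_i)$ is a potential on this simplex. Up to an additive
constant it is the logarithm of the volume of the tetrahedron with vertices $0$
and $\gamma_i/\ell(\gamma_i)$. In higher rank the tetrahedron will be replaced
by a polytope.
\end{example}

\section{The cone of weights}\label{s:cone}

\begin{definition}
Let $\Gamma$ be trivalent. The cone $C=C_\Gamma\subset\R^m$ consists of those
$w$ for which the weights $a,b,c$ of the three half-edges at each vertex satisfy
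the triangle inequalities
\[ a\leq b+c,\qquad b\leq c+a,\qquad c\leq a+b. \]
\end{definition}

Adding two of the inequalities shows that the weights are nonnegative. The
vector $(1,\dots,1)$ is an interior point of $C$.

\begin{lemma}\label{l:cone}
\begin{enumerate}[(i)]
\item Every $\ell\in\Sigma_\Gamma$ is positive on $C\setminus\{0\}$.
\item $C$ is the smallest closed convex cone that contains all immersed loops.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the triangle inequalities, the support of a nonzero $w\in C$ has no
vertex of valence $1$. So it is not a forest, and it contains an edge of
positive length.

(ii) An immersed loop enters and leaves a vertex along different half-edges, so
it lies in $C$. Conversely, let $w\in C$ have even integer coordinates. Place
$w(e)$ strands over each edge $e$. At a vertex with weights $a,b,c$, join
$(a+b-c)/2$ strands of the first half-edge to strands of the second, and
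likewise for the other two pairs. This uses each end of each strand once, and
expresses $w$ as a sum of immersed loops. The positive multiples of such $w$ are
dense in $C$, because $C$ is convex with nonempty interior.
\end{proof}

\section{A volume potential}\label{s:vol}

\begin{definition}
For a linear function $\ell$ that is positive on $C\setminus\{0\}$, put
\[ P(\ell)=\{w\in C\mid \ell(w)\leq 1\},\qquad V(\ell)=\vol P(\ell), \]
where $\vol$ is Lebesgue measure on $\R^m$. If $x\in\X_n$ is represented by a
metric $\ell$ on a trivalent graph, set
\[ \Psi(x)=\log V(\ell). \]
\end{definition}

The set $P(\ell)$ is a compact convex polytope with nonempty interior, so
$0<V(\ell)<\infty$. For $c>0$ we have $V(c\ell)=c^{-m}V(\ell)$.

\begin{prop}\label{p:Psi}
The function $\Psi$ is well defined, $\out$-invariant, continuous, and analytic
on each simplex.
\end{prop}

\begin{proof}
A \emph{Whitehead move} collapses an edge $e$ of length $0$ and expands the
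resulting $4$-valent vertex with another pairing of its half-edges. We first
check that this preserves $V$. Fix nonnegative weights on all edges except $e$.
Let $a_1,a_2$ be the weights at one end of $e$, let $a_3,a_4$ be those at the
other, and put $s=\sum a_i$. Since $\ell(e)=0$, the only conditions defining
$P(\ell)$ that involve $w(e)$ are
\[ \max\{|a_1-a_2|,\,|a_3-a_4|\}\leq w(e)\leq\min\{a_1+a_2,\,a_3+a_4\}, \]
and the move does not affect the other conditions. The upper bound minus the
lower bound equals
\[ \min_{1\leq i\leq 4}\ \min\{2a_i,\ s-2a_i\}, \]
which does not depend on the pairing. By Fubini's theorem, neither does $V$.

The trivalent representatives of a point $x$ arise from its representative with
positive edge lengths by expanding each vertex into a trivalent tree. The leaves
of this tree are the half-edges at the vertex, and its inner edges have length
$0$. Any two such trees are related by Whitehead moves: in each tree slide the
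first leaf until it is next to the second, regard the pair as one leaf, and
induct. So $\Psi$ is well defined. It is invariant because its definition does
not involve the marking.

Finally, subdivide $C$ into simplicial cones. The cone spanned by
$w_1,\dots,w_m$ meets $P(\ell)$ in a simplex of volume
\[ \frac{|\det(w_1,\dots,w_m)|}{m!\;\ell(w_1)\cdots\ell(w_m)}. \]
By Lemma \ref{l:cone}(i) the denominator does not vanish on $\Sigma_\Gamma$.
Hence $\Psi$ is analytic on each $\Sigma_\Gamma$, faces included, and therefore
continuous on $\X_n$.
\end{proof}

The next lemma is the estimate behind the Main Theorem.

\begin{lemma}\label{l:pyramid}
Let $\ell,\ell'$ be linear functions with $0<\ell'\leq\ell$ on
$C\setminus\{0\}$. Then for every nonzero $w\in C$,
\[ \frac{\ell(w)}{\ell'(w)}\leq\frac{V(\ell')}{V(\ell)}. \]
\end{lemma}

\begin{proof}
Scale $w$ so that $\ell'(w)=1$, and put $r=\ell(w)\geq 1$. The polytope
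$P(\ell)$ is the pyramid with base $F=C\cap\{\ell=1\}$ and apex $0$. The convex
set $P(\ell')$ contains $P(\ell)$ and $w$, so it also contains the pyramid with
base $F$ and apex $w$. The second pyramid lies on the other side of the
hyperplane $\{\ell=1\}$, and its height is $r-1$ times that of the first. Thus
\[ V(\ell')\geq V(\ell)+(r-1)V(\ell)=rV(\ell).\qedhere \]
\end{proof}

\section{Distances along geodesics}\label{s:geod}

We can now prove the inequality. Together with Proposition \ref{p:Psi} it gives
the statement in the introduction.

\begin{MT}
All $x,y\in\X_n$ satisfy
\[ d(y,x)\leq (m-1)\,d(x,y)+\Psi(y)-\Psi(x). \]
\end{MT}

\begin{proof}
Suppose first that $x$ and $y$ are given by metrics $\ell_x,\ell_y$ on the same
marked trivalent graph, and let $L=e^{d(x,y)}$. By Proposition \ref{p:FM}(i) we
have $\ell_y/L\leq\ell_x$ on immersed loops. By Lemma \ref{l:cone}(ii) the same
holds on $C$. So for every immersed loop $\alpha$, Lemma \ref{l:pyramid} gives
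\[ L\,\frac{\ell_x(\alpha)}{\ell_y(\alpha)}\leq\frac{V(\ell_y/L)}{V(\ell_x)}
   =L^m\,\frac{V(\ell_y)}{V(\ell_x)}. \]
Dividing by $L$, taking logarithms and maximizing over $\alpha$ proves the
inequality in this case.

For general $x,y$ take the path $p$ of Proposition \ref{p:FM}(ii). The simplices
form a locally finite closed cover, so for each $t$ the point $p(t)$ shares a
simplex with $p(s)$ whenever $s$ is close enough to $t$. By compactness of
$[0,1]$ there are points $x=x_0,x_1,\dots,x_k=y$, in order along $p$, such that
consecutive points share a simplex. The triangle inequality and the first case
give
\begin{align*}
d(y,x)\leq\sum_{i=1}^k d(x_i,x_{i-1})
 &\leq\sum_{i=1}^k\bigl[(m-1)\,d(x_{i-1},x_i)+\Psi(x_i)-\Psi(x_{i-1})\bigr]\\
 &=(m-1)\,d(x,y)+\Psi(y)-\Psi(x).\qedhere
\end{align*}
\end{proof}

\section{Applications and sharpness}\label{s:app}

The potential is constant on orbits, which gives the following.

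\begin{cor}\label{c:orbit}
For $x\in\X_n$ and $\Phi\in\out$ we have
$d(x\cdot\Phi,x)\leq(3n-4)\,d(x,x\cdot\Phi)$.
\end{cor}

Handel and Mosher \cite{HM} proved the next theorem with an exponent depending
only on $n$, and Dowdall, Kapovich and Leininger \cite{DKL} showed that no
exponent works for all $n$. The deduction from Corollary \ref{c:orbit} follows
\cite{AB}.

\begin{theorem}\label{t:HM}
If $\Phi\in\out$ is irreducible, and $\Phi$ and $\Phi^{-1}$ have expansion
factors $\lambda$ and $\mu$, then $\mu\leq\lambda^{3n-4}$.
\end{theorem}

\begin{proof}
If $x$ is the graph of a train track representative of $\Phi$ \cite{BH} with its
Perron--Frobenius metric, then $d(x,x\cdot\Phi^k)=k\log\lambda$ for $k\geq 1$.
By the triangle inequality, $d(x,x\cdot\Phi^k)/k\to\log\lambda$ for every $x$.
In the same way $d(x\cdot\Phi^k,x)/k=d(x,x\cdot\Phi^{-k})/k\to\log\mu$. Now
apply Corollary \ref{c:orbit} to $\Phi^k$.
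\end{proof}

We do not claim that this exponent is optimal. In the Main Theorem, however,
the constant cannot be lowered, even if the potential is arbitrary.

\begin{theorem}\label{t:sharp}
Suppose that $A>0$ and $\Theta:\X_n\to\R$ satisfy
$d(y,x)\leq A\,d(x,y)+\Theta(y)-\Theta(x)$ for all $x,y\in\X_n$. Then
$A\geq 3n-4$.
\end{theorem}

\begin{proof}
Attach circles $c_1$ and $c_2$ to the left and right ends of an arc $I$. For
$k=3,\dots,n$ join a new circle $c_k$ by an edge $s_k$ to an interior point of
$I$, using distinct points. Let $e_k^-$ and $e_k^+$ be the edges of $I$ just to
the left and right of $s_k$. The resulting graph is trivalent; fix a marking on
it. Let $\beta_{jk}$ be an immersed loop that goes once around each of $c_j$ and
$c_k$ and twice along the arc between them.

Let $\ell$ give length $\eps^2$ to each circle, $\eps$ to each edge of $I$, and
$1$ to each $s_k$. We do not normalize the total length. Then $\ell$ is the sum
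of the following $n+1+2(n-2)=m$ linear functions $u_1,\dots,u_m$, each of which
we pair with a loop $\alpha_i$:
\[
\begin{array}{l|l|l}
u_i(w) & \alpha_i & \\ \hline
\eps^2\,w(c_k) & c_k & 1\leq k\leq n\\[2pt]
\eps\sum_{e\subset I}w(e) & \beta_{12} & \\[2pt]
\frac12\bigl(w(s_k)+w(e_k^-)-w(e_k^+)\bigr) & \beta_{1k} & 3\leq k\leq n\\[2pt]
\frac12\bigl(w(s_k)+w(e_k^+)-w(e_k^-)\bigr) & \beta_{2k} & 3\leq k\leq n
\end{array}
\]
Each $u_i$ is nonnegative on $C$, and $u_i(\alpha_i)/\ell(\alpha_i)\to 1$ as
$\eps\to 0$.

Fix $\eps>0$ and put $\ell_i=\ell+t(u_1+\dots+u_i)$ for $0\leq i\leq m$, where
$t>0$ is so small that all edge lengths are positive. Let $v_i$ be the total
length of $\ell_i$, and let $x_i\in\X_n$ be given by $\ell_i/v_i$. Since
$\ell_m=(1+t)\ell_0$, we have $x_m=x_0$ and $v_m=(1+t)v_0$. Since
$\ell_{i-1}\leq\ell_i$ on $C$, Proposition \ref{p:FM}(i) gives
\[
d(x_i,x_{i-1})\leq\log\frac{v_i}{v_{i-1}},\qquad
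d(x_{i-1},x_i)\geq\log\frac{\ell_i(\alpha_i)}{\ell_{i-1}(\alpha_i)}
 -\log\frac{v_i}{v_{i-1}}.
\]
Apply the hypothesis with $x=x_i$ and $y=x_{i-1}$, and sum over $i$. The values
of $\Theta$ cancel, and we obtain
\[
\sum_{i=1}^m\log\Bigl(1+t\,\frac{u_i(\alpha_i)}{\ell_{i-1}(\alpha_i)}\Bigr)
 \leq(A+1)\log(1+t).
\]
Divide by $t$, let $t\to0$, and then let $\eps\to0$. The result is $m\leq A+1$.
\end{proof}

\end{document}
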